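\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\case}[1]{\medbreak\noindent{\bf #1}\ }

\begin{document}

\title[The Bertin and KGB obstructions]{The Bertin and KGB obstructions, and the groups for which they decide local lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a faithful action of a finite group $G$ on $k[[z]]$, with $k$ algebraically closed of characteristic $p>0$. Chinburg, Guralnick and Harbater proved that the KGB obstruction to lifting vanishes for all $\phi$ if and only if the Bertin obstruction does, and they listed the groups for which this happens. We compare the obstructions one action at a time: the KGB obstruction of $\phi$ vanishes exactly when its Bertin obstruction vanishes and its ramification groups satisfy $[G_2:G_3]\ne9$. We then ask for which $G$ this condition implies that $\phi$ lifts. Leaving aside the groups for which it never holds, we show that $G$ must have a cyclic $p$-Sylow subgroup, or be a dihedral or semi-dihedral $2$-group, or be one of eight groups of order at most $36$. We prove that the condition does imply lifting for $C_4\times C_2$ and $A_4\times C_2$. This settles the question for all abelian groups and, when $p=2$, for all groups which are not $2$-groups.
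\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\label{s:intro}

The subject of this paper is the pair of numerical obstructions to lifting local group actions that were studied by Chinburg, Guralnick and Harbater in \cite{CGH}. Fix an algebraically closed field $k$ of characteristic $p>0$. By an \emph{action} of a finite group $G$ we mean an injection $\phi:G\to\mathrm{Aut}_k(k[[z]])$. The action \emph{lifts} if it is the reduction of an action on $R[[Z]]$, for some complete discrete valuation ring $R$ of characteristic $0$ with residue field $k$. Throughout we write $G=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order $m$ prime to $p$. We put
$$\iota(g)=\mathrm{ord}_z(g(z)-z),\qquad G_i=\{g\in G:\iota(g)>i\}.$$
The cyclic and dihedral groups of order $n$ are denoted $C_n$ and $D_n$.

The \emph{Bertin obstruction} \cite{Be} of $\phi$ vanishes if there is a finite $G$-set $\mathcal S$, with non-trivial cyclic stabilizers, in which each $g\ne1$ has exactly $\iota(g)$ fixed points. Let $Y\to\PP^1_k$ be the Katz-Gabber cover of $\phi$. This $G$-cover has one totally ramified point, where it gives $\phi$, and if $m>1$ it has one further branch point, which is tame. The \emph{KGB obstruction} of $\phi$ vanishes if some $G$-cover $X\to\PP^1$ in characteristic $0$ has $\mathrm{genus}(X/H)=\mathrm{genus}(Y/H)$ for every subgroup $H$. Lifting implies vanishing of the KGB obstruction, which implies vanishing of the Bertin obstruction.

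The main theorem of \cite{CGH}, Theorem 1.2 there, says that the KGB obstruction vanishes for all actions of $G$ if and only if the Bertin obstruction does. The groups in question are the cyclic groups, the groups $D_{2p^n}$ and, for $p=2$, the group $A_4$ and the generalized quaternion groups of order at least $16$. Our first result compares the two obstructions for every action of every group.

\begin{thm}
\label{thm:compare}
The KGB obstruction of an action $\phi$ vanishes if and only if the Bertin obstruction of $\phi$ vanishes and $[G_2:G_3]\ne9$. If the Bertin obstruction vanishes and $[G_2:G_3]=9$, then $G=G_2$ is a $3$-group and $G_3$ is its Frattini subgroup.
\end{thm}

In particular the two obstructions coincide when $p\ne3$. The case $G=C_p\times C_p$ was treated in Appendix 2 of \cite{CGH}, where an action of $C_3\times C_3$ distinguishing them was found. Theorem \ref{thm:compare} says that every action distinguishing them has such an action as a quotient.

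We next ask when these obstructions are the only ones.

\begin{dfn}
We call $G$ a \emph{conditional Oort group} for $k$ if every action of $G$ with vanishing KGB obstruction lifts. As in \cite{CGH}, $G$ is a \emph{weak Bertin group} for $k$ if the Bertin obstruction vanishes for at least one action.
\end{dfn}

The weak Bertin groups are described in \cite[Thm.~1.8]{CGH}. All other groups are conditional Oort groups for a vacuous reason.

All actions are known to lift for cyclic groups (Obus and Wewers \cite{OW}, Pop \cite{Pop}), for $C_2^2$ (Pagot \cite{Pa1}), for $A_4$ (Obus \cite{ObA4}), for $D_8$ (Weaver \cite{We}), and for $D_{2p^n}$ with $p$ odd (Hayashi \cite{Ha}; see also \cite{KR}). Obus has conjectured that $G$ is a conditional Oort group whenever $P$ is cyclic \cite[Conj.~1.9]{Ob}, and for $\#P=p$ this is a theorem of Bouw, Wewers and Zapponi \cite{BWZ}. Following work of Yang \cite{Ya}, Pagot \cite{Pa2} solved the lifting problem for $C_2^3$, which is also a conditional Oort group. In the other direction, $C_p\times C_p$ is not one for $p\ge5$ by \cite{Pa1}, and neither are the generalized quaternion groups of order at least $16$, by work of Brewis and Wewers \cite{BrW}. Our main result on conditional Oort groups applies to all groups.

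\begin{thm}
\label{thm:list}
Suppose that $G$ is a weak Bertin group and a conditional Oort group for $k$. Then one of the following holds:
\begin{enumerate}
\item[1.] $P$ is cyclic.
\item[2.] $p=2$, and $G$ is a dihedral $2$-group (possibly $C_2^2$) or a semi-dihedral group.
\item[3.] $p=2$, and $G$ is $A_4$, $C_2^3$, $C_4\times C_2$, $A_4\times C_2$ or $D_8\times C_2$.
\item[4.] $p=3$, and $G$ is $S_3\times C_3$ or one of the Frobenius groups $C_3^2\rtimes C_2$, $C_3^2\rtimes C_4$.
\end{enumerate}
\end{thm}

Thus for $p\ge5$ Obus's conjecture cannot be extended to any further weak Bertin group. For $p=2$ we prove that two more of the listed groups do occur.

\begin{thm}
\label{thm:lift}
Let $p=2$ and let $G$ be $C_4\times C_2$ or $A_4\times C_2$. The following are equivalent for an action $\phi$ of $G$:
\begin{enumerate}
\item[a.] $\phi$ lifts.
\item[b.] The Bertin obstruction of $\phi$ vanishes.
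\item[c.] $4$ divides $\iota(g)$ for each involution $g$ which is not a square in $G$.
\end{enumerate}
\end{thm}

Together with the lifting theorems recalled above, these results give:

\begin{cor}
Let $G$ be a weak Bertin group for $k$.
\begin{enumerate}
\item[a.] If $G$ is abelian, it is a conditional Oort group exactly when it is cyclic, or $p=2$ and it is $C_2^2$, $C_2^3$ or $C_4\times C_2$.
\item[b.] If $p=2$ and $m>1$, it is a conditional Oort group exactly when it is cyclic, $A_4$ or $A_4\times C_2$.
\item[c.] If $p=3$ and $m=1$, or if $p\ge5$ and $m\le2$, it is a conditional Oort group exactly when it is cyclic or dihedral.
\end{enumerate}
\end{cor}

\begin{question}
Is every group in Theorem \ref{thm:list} a conditional Oort group?
\end{question}

We do not answer this. The cases left undecided here are Obus's conjecture for non-cyclic $G$ with $m>2$ and $\#P>p$, the groups of order at least $16$ in item (2), the group $D_8\times C_2$, and the three groups in item (4).

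The paper is arranged as follows. In \S\ref{s:num} we collect the numerical facts we need, and in \S\ref{s:compare} we prove Theorem \ref{thm:compare}. In \S\ref{s:moduli} we show that some action with a given ramification filtration fails to lift when such actions have more moduli than the corresponding covers in characteristic $0$. In \S\ref{s:obstruct} this is turned into a condition on normal subgroups, which eliminates most groups. The rest are handled in \S\ref{s:special}, where the proof of Theorem \ref{thm:list} is completed. Theorem \ref{thm:lift} is reduced to finitely many ramification types in \S\ref{s:reduce}, and these are lifted in \S\ref{s:lifts}. The construction of extensions used in \S\ref{s:moduli} is given in the Appendix.

\section{The numerical form of the obstructions.}
\label{s:num}

For a non-trivial cyclic subgroup $T$, let $\iota(T)$ be the value of $\iota$ on a generator. Define $b_T\in\mathbb Q$ by
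\begin{equation}
\label{eq:bT}
[\N_G(T):T]\,b_T=\sum_{\Gamma\supset T\ \mathrm{cyclic}}\mu([\Gamma:T])\,\iota(\Gamma).
\end{equation}
The \emph{tame character} $\theta:C\to k^*$ of $\phi$ gives the action of $C$ on the cotangent space of $k[[z]]^P$. It is faithful. We write $P^v$ for the upper ramification groups of $k((z))/k((z))^P$, and $\Phi(H)$ for the Frattini subgroup of a group $H$.

\begin{thm}[{\cite[Prop.~2.1, Thms.~2.3, 4.2, 5.1, 6.6]{CGH}}]
\label{thm:recall}
\hfill
\begin{enumerate}
\item[a.] The Bertin obstruction vanishes if and only if every $b_T$ is a non-negative integer. Then $\mathcal S=\coprod_{i=1}^rG/T_i$, where $b_T$ of the $T_i$ are conjugate to $T$, and the obstruction also vanishes for the induced action of each subquotient of $G$.
\item[b.] In that case the KGB obstruction vanishes if and only if there are generators $g_i$ of conjugates of the $T_i$ which generate $G$ and whose product has order $m$. The cover $X\to\PP^1$ then has $r$ branch points if $m=1$, and $r+1$ if $m>1$.
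\item[c.] Suppose some action with the same tame character as $\phi$ has vanishing Bertin obstruction. Then so does $\phi$, provided that for each non-trivial cyclic $T\subset P$ the integer $\iota(T)-\sum_\Gamma\iota(\Gamma)$ is divisible by $\#P$ and is at least $\#G$. Here $\Gamma$ runs over the cyclic subgroups containing $T$ with index $p$.
\end{enumerate}
\end{thm}

For (c), note that the hypothesis on $\iota$ gives conditions (a) and (c)(ii) of \cite[Thm.~6.6]{CGH}, and that the other conditions there involve only $G$ and $\theta$.

For a $p$-group $H\ne1$ having $n_p(H)$ subgroups of order $p$, put
$$\lambda(H)=1+\frac{n_p(H)-1}{\#H},\qquad \epsilon(H)=\Big(1-\frac1p\Big)\log_p\#H-\lambda(H).$$
Put $\lambda(1)=\epsilon(1)=0$.

\begin{lemma}
\label{lem:basic}
Suppose the Bertin obstruction of $\phi$ vanishes.
\begin{enumerate}
\item[a.] Every element of $G$ is conjugate into some $T_i$.
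\item[b.] The conductor of a one-dimensional character $\chi$ is the number of $i$ with $\chi|_{T_i}\ne1$.
\item[c.] If $m>1$, then $D=\C_P(C)$ is cyclic and equals $\C_P(c)$ for $1\ne c\in C$. Exactly one $T_i$ is not contained in $P$, and it is conjugate to $D\times C$.
\item[d.] One has $m(r-1)\le\int_{-1}^\infty\lambda(P^v)\,dv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\iota(g)\ge1$. Part (b) holds because the Artin character is $\sum_i(\mathrm{reg}_G-\mathrm{Ind}_{T_i}^G1)$. For (c), each $c\ne1$ in $C$ has a unique fixed point in $\mathcal S$. This point is fixed by $\C_G(c)\supset C$, so it is independent of $c$, and its cyclic stabilizer equals $\C_G(c)$. A point whose stabilizer is not in $P$ is fixed by a conjugate of some such $c$, so it lies in the same orbit.

For (d), let $\mathcal S'$ be the set of points with non-trivial stabilizer in $P$. By (c) it has at least $m(r-1)$ orbits under $P$. Each of its points is fixed by just one subgroup of order $p$. By Burnside's lemma the number of orbits is therefore
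$$\frac1{\#P}\Big(\sum_{\#T=p}\iota(T)+\sum_{1\ne g\in P}\iota(g)\Big)=\sum_{i\ge0}\frac{\lambda(P_i)}{[P:P_i]}=\int_{-1}^\infty\lambda(P^v)\,dv.\qedhere$$
\end{proof}

By (c) and coprime action, if $G$ is a weak Bertin group and $P$ is not cyclic, then $C$ acts faithfully on $P/\Phi(P)$.

\section{Proof of Theorem \ref{thm:compare}.}
\label{s:compare}

In this section the Bertin obstruction of $\phi$ vanishes. A \emph{tuple} will mean a sequence $(g_1,\dots,g_r)$ in which $g_i$ generates a conjugate of $T_i$. The group generated by a tuple meets every conjugacy class, by Lemma \ref{lem:basic}(a). So by Jordan's theorem every tuple generates $G$. Let $E$ be the largest elementary abelian $p$-quotient of $G$.

\begin{prop}
\label{prop:frattini}
The KGB obstruction vanishes if and only if the product of some tuple has trivial image in $E$.
\end{prop}

\begin{proof}
Necessity is clear from Theorem \ref{thm:recall}(b). Conversely, take such a tuple, and let $\bar g_i$ be the image of $g_i$ in the largest abelian $p$-quotient $A$ of $G$. Since the $\bar g_i$ generate $A$, we have $\sum\bar g_i=p\sum n_i\bar g_i$ for some multiples $n_i$ of $m$. On replacing $g_i$ by $g_i^{1-pn_i}$ we may assume that $\sum\bar g_i=0$.

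By Lemma \ref{lem:basic}(c) the product is $cx$, with $c$ a generator of $C$ and $x\in P$. Let $P=\gamma_1\supset\gamma_2\supset\cdots$ be the lower central series of $P$. We show by induction on $j\ge2$ that the tuple can be changed so that $x\in\gamma_j$. For large $j$ the product is then $c$, as required.

If $x\in[\gamma_j,C]\gamma_{j+1}$, then $cx$ is conjugate to $c$ modulo $\gamma_{j+1}$, so conjugating the whole tuple puts $x$ in $\gamma_{j+1}$. For $j=1$ this starts the induction. For $j\ge2$ it shows that we need only remove the class of $x\in\gamma_j$ in
$$M=\gamma_j/[\gamma_j,C]\gamma_{j+1},$$
a group on which $G$ acts trivially. The commutator gives a $C$-invariant bilinear map $\beta:\gamma_1/\gamma_2\times\gamma_{j-1}/\gamma_j\to M$ whose values generate $M$. Conjugating each $g_i\in P$ by some $y_i\in\gamma_{j-1}$ changes the class of $x$ by $\sum\beta(g_i,y_i)$. These sums form a subgroup $W$, and it suffices to prove that $W=M$.

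The $g\in P$ with $\beta(g,\gamma_{j-1})\subset W$ form a normal subgroup $H$ of $G$, which contains every $T_i\subset P$. If $m>1$, then $H$ also contains $D$. Indeed, $\gamma_{j-1}/\gamma_j$ is generated by the images of $D\cap\gamma_{j-1}$ and $[\gamma_{j-1},C]$. The first of these pairs trivially with $D$ since $D$ is abelian, and the second does so since $\beta$ is invariant. Parts (a) and (c) of Lemma \ref{lem:basic} now give $H=P$, so $W=M$.
\end{proof}

\case{Completion of the proof of Theorem \ref{thm:compare}.}
Regard $E$ as an $\F_p$-vector space of dimension $n$, which we may assume positive. A non-trivial character of $E$ has conductor $u+1$ with $u\ge1$ prime to $p$. If $p=2$ this is even, so every tuple has sum $0$ in $E$ by Lemma \ref{lem:basic}(b).

Let $p$ be odd. Each line of $E$ is the image of some $T_i$, and the image of $g_i$ can be any non-zero vector on that line. Let $\Sigma(E)$ be the set of sums formed by taking one non-zero vector on each line. It is stable under $\mathrm{GL}(E)$ and has more than one element, so it contains $E-\{0\}$. Suppose that some line is the image of two of the $T_i$, as is always so for $n=1$. Set aside one index for each line. The other $g_i$ can be given a non-zero sum in $E$, and this can be cancelled by an element of $\Sigma(E)$.

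There remains the case in which $n\ge2$ and each line occurs once. We must then decide whether $0\in\Sigma(E)$. Let $H$ be a hyperplane and $e\notin H$. The vectors of $e+H$ represent the lines outside $H$, and their sum is $0$. If $n\ge3$, replace three non-collinear ones $v_1,v_2,v_3$ by $2v_1,2v_2,-v_3$. If $p\ge5$, one can instead replace $v_1,v_2$ by $3v_1,-v_2$. Either way the sum becomes a non-zero vector of $H$, which can be cancelled by an element of $\Sigma(H)$. If $p=3$ and $n=2$, then $0\notin\Sigma(E)$. This is because $\pm e_1\pm e_2$ has no zero coordinate, while $\pm(e_1+e_2)\pm(e_1-e_2)$ has one.

By Lemma \ref{lem:basic}(b) we conclude that the KGB obstruction is non-zero exactly when
\begin{equation}
\label{eq:exc}
E\cong C_3^2\text{ and all its non-trivial characters have conductor }3.
\end{equation}
Suppose this holds. Then $m=1$, since otherwise $E$ is a quotient of the cyclic group $D$. So $E=G/\Phi(G)$ has the single upper jump $2$. Hence $G=G_2$ and $G_3\subset\Phi(G)$, and equality holds since $G_2/G_3$ is elementary abelian.

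Conversely, suppose $[G_2:G_3]=9$. Then $p=3$, and $P/\Phi(P)$ has rank $n'\ge2$. The least value of $\iota$ on $P/\Phi(P)$ equals its least value on $P$, which is at most $3$. By Theorem \ref{thm:recall}(a) it is divisible by $3^{n'-1}$. So $n'=2$, $P=G_2$ and $G_3=\Phi(P)$. The group $C$ acts faithfully on $G_2/G_3$, and it does so through the square of a character \cite[IV, Prop.~9]{Se}. Thus $m$ is odd, prime to $3$, and divides $\#\mathrm{GL}_2(3)=48$. Hence $m=1$ and (\ref{eq:exc}) holds. \qed

\section{An obstruction coming from moduli.}
\label{s:moduli}

\begin{dfn}
Let $N\subset P$ be normal in $G$. A \emph{weight} on $N$ is a function $w:N\to(0,\infty]$ such that each $N(v)=\{g:w(g)\ge v\}$ is a normal subgroup of $G$ and
\begin{equation}
\label{eq:weight}
w([g,h])\ge w(g)+w(h),\qquad w(g^p)\ge p\,w(g).
\end{equation}
A weight on $P$ is \emph{strict} if it is finite on $P-\{1\}$ and these inequalities are strict for $g,h\ne1$. Let its values then be $u_1<\dots<u_n<u_{n+1}=\infty$, and let $M_i$ be the $\F_p[C]$-module $P(u_i)/P(u_{i+1})$. A strict weight is \emph{admissible} for a faithful $\theta:C\to k^*$ if, for $i\le n$, the number $u_i$ is an integer prime to $p$ and $\theta^{u_i}$ occurs in $M'\otimes k$ for each simple constituent $M'$ of $M_i$. In that case put
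$$d_i=\sum_{l\le i}\ \sum_{1\le j\le u_l,\ p\nmid j}(\text{multiplicity of }\theta^j\text{ in }M_l\otimes k).$$
\end{dfn}

We say that an action has \emph{filtration} $w$ if $P^v=P(v)$ for all $v>0$. This means that
\begin{equation}
\label{eq:iota}
\iota(g)=1+\int_0^{w(g)}[P:P(v)]\,dv\qquad(1\ne g\in P).
\end{equation}
So the $b_T$, for $G$ and for its quotients, depend only on $w$. The next result is proved in the Appendix.

\begin{prop}
\label{prop:construct}
Let $w$ be admissible for $\theta$. There are an algebraically closed field $\Omega\supset k$ and a $G$-extension of $\Omega((x))$, with tame character $\theta$ and filtration $w$, having the following property. If the subextension with group $G/P(u_{i+1})$ comes from $F((x))$, where $k\subset F\subset\Omega$ and $F$ is algebraically closed, then $\mathrm{trdeg}_kF\ge d_i$.
\end{prop}

Spreading out the Katz-Gabber cover over a $k$-variety and specializing, one also obtains actions over $k$ with filtration $w$.

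\begin{prop}
\label{prop:moduli}
Let $w$ be an admissible weight for which the Bertin obstruction vanishes. Let $\bar G=G/P(u_{i+1})$, and let $\bar r$ be the integer $r$ attached to the action of $\bar G$. Suppose that the Katz-Gabber curve of $\bar G$ has genus $g\ge2$ and that $d_i\ge\bar r$. Then some action of $G$ over $k$ with filtration $w$ does not lift.
\end{prop}

\begin{proof}
Put $r'=\bar r$ if $m=1$, and $r'=\bar r+1$ otherwise. Let $M_g$ be the coarse moduli scheme of curves over $W(k)$. In its generic fibre, the $\bar G$-covers of $\PP^1$ with $r'$ branch points form a constructible set of dimension at most $r'-3$. Let $Z$ be the special fibre of the closure of this set, so that $\dim Z\le r'-3$. Suppose an action over $k$ with filtration $w$ lifts. Then so does its quotient $\bar G$-action. By the local-global principle \cite{BM}, so does the Katz-Gabber cover of that quotient. Its moduli point therefore lies in $Z$, by Theorem \ref{thm:recall}(b).

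Let $Y\to\bar Y\to\PP^1_\Omega$ be the Katz-Gabber covers for $G$ and $\bar G$ given by Proposition \ref{prop:construct}. They are wild over $x=0$, and are otherwise branched at most over $x=\infty$. Suppose the moduli point of $\bar Y$ lies in $Z$. Then $\bar Y$ is defined over an algebraically closed $F_0\supset k$ of transcendence degree at most $r'-3$. As $g\ge2$, so are its automorphisms, the map $\bar Y\to\bar Y/\bar G$ and the branch points. Choose a coordinate $s_0$ on $\bar Y/\bar G$ over $F_0$ with its pole at the wild branch point and, if $m>1$, its zero at the tame one. Then $1/x=\alpha s_0+\beta$, with $\beta=0$ if $m>1$. The $\bar G$-extension thus comes from the algebraic closure of $F_0(\alpha,\beta)$. This field has transcendence degree at most $\bar r-1<d_i$, a contradiction.

Now spread $Y\to\bar Y\to\PP^1$ out over a $k$-variety. Over a dense open set the fibres are Katz-Gabber covers with filtration $w$, and the moduli point of the fibre of $\bar Y$ is outside $Z$. Any $k$-point of this set gives the required action.
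\end{proof}

\section{Obstructing normal subgroups.}
\label{s:obstruct}

In this section $G$ is a weak Bertin group, and ``normal subgroup'' means a normal subgroup of $G$ contained in $P$. For a weight $w$ on $N$ put
$$\mathcal E(w)=\int_0^\infty\epsilon\big(N(v)/N(\infty)\big)\,dv,\qquad j_w(g)=\int_0^{w(g)}[N:N(v)]\,dv.$$
We write $j_w(T)$ for the value of $j_w$ on a generator of a cyclic group $T$.

\begin{dfn}
A normal subgroup $N$ is \emph{obstructing} if it has a weight $w$ with $\mathcal E(w)>0$ such that, for each cyclic $T\subset N$ not contained in $N(\infty)$,
\begin{equation}
\label{eq:pos}
j_w(T)>\sum_{\Gamma\subset N\ \mathrm{cyclic},\ [\Gamma:T]=p}j_w(\Gamma).
\end{equation}
\end{dfn}

\begin{thm}
\label{thm:obstruct}
If $G$ has an obstructing normal subgroup, it is not a conditional Oort group.
\end{thm}

\begin{proof}
Choose a series for $P$ through all the $N(v)$ whose factors $M_1,\dots,M_n$, numbered from the top, are chief factors of $G$. These are elementary abelian and centralized by $P$. Say $N/N(\infty)$ accounts for the indices $a<i\le b$, and let $w_i$ be the value of $w$ on the $i$-th layer for these $i$. For small $\eta>0$, let $w'$ be the function on $P$ whose value on the $i$-th layer is
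$$x_i=\eta^{3+a-i}\ \ (i\le a),\qquad x_i=w_i^{1+\eta}+i\eta^2\ \ (a<i\le b),\qquad x_i=\eta^{b-i}\ \ (i>b).$$

We claim that $w'$ is a strict weight. A commutator or $p$-th power lies in a later layer than the elements it is formed from. If that layer has index $\le a$ or $>b$, the ratio of the values tends to $\infty$ as $\eta\to0$. If all the layers involved lie in $(a,b]$, the exponent $1+\eta$ gives (\ref{eq:weight}) a margin of order at least $\eta$, which exceeds the terms $i\eta^2$. In the remaining cases use $x_{i+1}-x_i\ge\eta^2$ for $a\le i<b$, and $x_i\le\eta^3$ for $i\le a$.

Next, $w'$ satisfies (\ref{eq:pos}) for every non-trivial cyclic $T\subset P$. A generator of $\Gamma$ lies in an earlier layer than a generator of $T$. So $j_{w'}(\Gamma)/j_{w'}(T)\to0$ unless the layer of $T$ is in $(a,b]$. In that case the inequality follows from (\ref{eq:pos}) for $w$, since $j_{w'}$ tends to $[P:N]j_w$ on $N-N(\infty)$ and to $0$ outside $N$. Finally,
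$$\mathcal E'=\int_0^{x_b}\epsilon\big(P(v)/N(\infty)\big)\,dv,$$
formed with $w'$, tends to $\mathcal E(w)>0$. Fix a sufficiently small $\eta$.

Let $\theta$ be the tame character of an action with vanishing Bertin obstruction. For large $L$ choose integers $u_i=Lx_i+O(1)$ such that $u_i\equiv-1$ mod $\#P$ and $\theta^{u_i}$ occurs in $M_i\otimes k$. The second condition is a congruence mod $m$. The $u_i$ define an admissible weight. By (\ref{eq:iota}), each $\iota(g)$ with $1\ne g\in P$ is divisible by $\#P$ and equals $Lj_{w'}(g)+O(1)$. So the Bertin obstruction vanishes by Theorem \ref{thm:recall}(c). Since $G_2=G_3$, the KGB obstruction vanishes by Theorem \ref{thm:compare}.

For $\bar G=G/N(\infty)$ we have
$$m\,d_b=\Big(1-\frac1p\Big)\sum_{i\le b}u_i\dim M_i+O(1).$$
With Lemma \ref{lem:basic}(d) this gives $m(d_b-\bar r)\ge L\mathcal E'+O(1)$. So Proposition \ref{prop:moduli} applies for large $L$.
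\end{proof}

For the rest of this section we assume that $P$ is not cyclic and that no normal subgroup is obstructing.

\begin{lemma}
\label{lem:rank}
One has $p\le3$. Each normal subgroup is generated by two elements if $p=3$, and by three if $p=2$.
\end{lemma}

\begin{proof}
Let $N$ be normal with $N/\Phi(N)$ of rank $n$. Take $w=1$ outside $\Phi(N)$ and $w=\infty$ on $\Phi(N)$. The sums in (\ref{eq:pos}) are empty, and
$$\mathcal E(w)=\epsilon(C_p^n)=(1-1/p)\,n-(1+p^{-1}+\dots+p^{1-n}).$$
This is positive for $p\ge5$ and $n\ge2$, for $p=3$ and $n\ge3$, and for $p=2$ and $n\ge4$.
\end{proof}

Below, ``the weight $(u_1,u_2,\dots)$ on $N\supset N_2\supset\cdots$'' takes the value $u_1$ on $N-N_2$, and so on, and is infinite only at $1$. We use the values
$$\epsilon(C_3)=-\tfrac13,\quad\epsilon(C_3^2)=0,\quad\epsilon(C_2)=\epsilon(C_2^2)=-\tfrac12,\quad\epsilon(C_2^3)=-\tfrac14.$$

\begin{lemma}
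\label{lem:three}
If $p=3$, then $P=C_3^2$.
\end{lemma}

\begin{proof}
Any group $N$ of order $27$ has $\epsilon(N)\ge5/9$. Let $V$ be a minimal non-cyclic normal subgroup and $V/V_0$ a chief factor, so that $V_0$ is cyclic. If $\#V/V_0=9$, then $V=V_0[V,G]$ centralizes $V_0$, because $\mathrm{Aut}(V_0)$ is abelian. Otherwise $V_0$ has index $3$. In both cases $V$ has class at most $2$, so its elements of order dividing $3$ form a non-cyclic subgroup. Hence $V$ has exponent $3$ and order $9$ or $27$. If $\#V=27$, the weight $(1,2)$ on $V\supset\Phi(V)$ makes $V$ obstructing. So $V=C_3^2$.

Suppose $V\ne P$, and let $N/V$ be a chief factor. If $\#N=27$, take the weight $(1,2,3)$ on $N\supset V\supset\Phi(N)$. Then $\mathcal E\ge\frac59-\frac13$, the values of $j_w$ are $1,4,13$, and $N$ has at most $3$ cyclic subgroups of order $9$. If $\#N=81$, then $\C_N(V)$ is normal in $G$ and has index at most $3$ in $N$, so it equals $N$. Take the weight $(1,3)$ on $N\supset V$. Then $\mathcal E=\epsilon(N)>0$, the values of $j_w$ are $1,19$, and $N$ has at most $12$ cyclic subgroups of order $9$. In both cases $N$ is obstructing, a contradiction.
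\end{proof}

\begin{lemma}
\label{lem:sixteen}
If $p=2$, a normal subgroup $N$ of order $16$ is cyclic, dihedral, semi-dihedral, generalized quaternion or $D_8\times C_2$.
\end{lemma}

\begin{proof}
There are nine other groups of order $16$, and $C_2^4$ is excluded by Lemma \ref{lem:rank}. Six have exponent $4$ and at most $7$ involutions. For these $\Phi(N)$ is central and elementary abelian, of order $2$ or $4$. The weight $(1,2)$ on $N\supset\Phi(N)$ has $\mathcal E\ge\frac58-\frac12$, and $j_w=1+[N:\Phi(N)]$ on $\Phi(N)-\{1\}$. If $\#\Phi(N)=2$, then (\ref{eq:pos}) holds because $N$ has at most $6$ cyclic subgroups of order $4$. If $\#\Phi(N)=4$, squaring is constant on the cosets of $\Phi(N)$ and the squares generate $\Phi(N)$. So an involution lies in at most $4$ cyclic subgroups of order $4$, and again (\ref{eq:pos}) holds.

The last two groups are $C_8\times C_2$ and the modular group. Take the weight $(1,2,4)$ on $N\supset\{g:g^4=1\}\supset\{g^4:g\in N\}$. Then $\mathcal E=\frac78+\frac14-2\cdot\frac12>0$, and the values of $j_w$ are $1,3,19$. Each sum in (\ref{eq:pos}) has at most two terms, so (\ref{eq:pos}) holds.
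\end{proof}

\begin{lemma}
\label{lem:twogroup}
If $p=2$ and $m=1$, then $G$ is dihedral, semi-dihedral, generalized quaternion, $C_2^3$, $C_4\times C_2$ or $D_8\times C_2$.
\end{lemma}

\begin{proof}
If $G$ is not of the first three kinds, it has a normal subgroup $V\cong C_2^2$ \cite[Thm.~5.4.10]{Go}. By Lemma \ref{lem:sixteen}, every normal subgroup of order $16$ containing $V$ is $D_8\times C_2$. It remains to exclude $\#G\ge32$. In that case there is such a subgroup $N$ inside $\C_G(V)$. The three groups strictly between $V$ and $N$ are $A\cong C_4\times C_2$ and $E_1\cong E_2\cong C_2^3$. Any of them which is normal is its own centralizer, since otherwise it lies in an abelian normal subgroup of order $16$.

In particular $G/A$ embeds in $\mathrm{Aut}(A)\cong D_8$. A normal subgroup of order $2$ in $G/A$ has preimage $D_8\times C_2$, so it inverts $A$ and is unique. Hence $G/A$ is $C_4$ or $D_8$. Let $gA$ have order $4$ and put $H=\langle g\rangle A$, which is normal. Then $g^2\in N-A$, say $g^2\in E_1$. The group $H/V$ is abelian, and its squares form $E_1/V$. So $E_1$ and $E_2$ are normal.

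If $G=H$, then $\langle g\rangle V$ is normal of order $16$ and has the quotient $C_4$, which $D_8\times C_2$ does not. So $\#G=64$, and $G/A$, $G/E_1$, $G/E_2$ are all isomorphic to $D_8$. But $N/V$ is central of index $4$ in $G/V$. The commutator subgroup of $G/V$ therefore has order at most $2$ and lies in one of $A/V$, $E_1/V$, $E_2/V$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:twomixed}
If $p=2$ and $m>1$, then $G$ is $A_4$, $A_4\times C_2$, $\mathrm{SL}_2(3)$ or $\F_8\rtimes\F_8^*$.
\end{lemma}

\begin{proof}
Since $C$ acts faithfully on $P/\Phi(P)$, we have $m=3$ or $7$, and it suffices to show $\#P\le8$. A chief factor inside $P$ has order $2$ or $m+1$, and $C$ is transitive on its non-zero elements. A normal subgroup whose automorphism group is a $2$-group is centralized by $C$, so it is cyclic. By Lemma \ref{lem:sixteen}, there is thus no non-cyclic normal subgroup of order $16$.

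Suppose $\#P\ge16$. Let $N$ be minimal among the non-cyclic normal subgroups of order at least $16$, so that $\#N\ge32$. Let $N/A$ be a chief factor.

First let $A$ be cyclic. Then $C$ centralizes $A$ but not $N$. So $\#N/A=m+1$, $\#A\ge4$, and $N=A[N,C]$ centralizes $A$. The map $g\mapsto g^4$ is then a $C$-invariant homomorphism $N\to A$, so it kills $[N,C]$. Its kernel $N_0$ is a non-cyclic normal subgroup of order $4(m+1)$, whence $m=7$. With $A_0=A\cap N_0$, squaring gives a $C$-invariant quadratic form $N_0/A_0\to A_0/A_0^2$ in three variables. It has a non-trivial zero, so it vanishes. Thus $N_0/A_0^2\cong C_2^4$, contrary to Lemma \ref{lem:rank}.

Hence $A$ is not cyclic, has order at most $8$, and is not centralized by $C$. This forces $\#N/A=m+1$, and $A=Q_8$ or $C_2^3$. If $A=Q_8$, the image of $G$ in $\mathrm{Out}(A)=S_3$ has order $3$. Then $N=A\,\C_N(A)$ has the quotient $C_2^4$, which is impossible. So $A=C_2^3$.

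We claim that $\Phi(N)$, which lies in $A$, is central in $N$. This is clear if $[A,N]=1$. Otherwise $m=3$ and $A=A_0\times A_1$ as a $C$-module, with $\#A_0=2$. The group $[A,N]$ is one of the two factors, and it is central in $N$ because it is minimal normal. If $[A,N]=A_0$, the commutator subgroup of $N/A_0$ is cyclic and $C$-stable in $A/A_0$, hence trivial. So $[N,N]=A_0$ and squares are central. If $[A,N]=A_1$, then $\C_N(A)=A$, and each $g\in N-A$ has $g^2\in\C_A(g)=A_1$. This proves the claim.

By Lemma \ref{lem:rank}, $\Phi(N)$ is $A$ or $[A,C]$. If it is $A$, squaring is constant on the cosets of $A$, and $C$ permutes the non-trivial cosets transitively. So in both cases $C$ fixes no square other than $1$. Since $N$ has at most $4m$ cyclic subgroups of order $4$, each involution lies in at most $4$ of them. The weight $(1,2)$ on $N\supset\Phi(N)$ has $j_w\ge5$ on $\Phi(N)$, and $\mathcal E>(\frac52-2)-\frac12=0$. So $N$ is obstructing, a contradiction.
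\end{proof}

\section{Some further groups which are not conditional Oort groups.}
\label{s:special}

\begin{prop}
\label{prop:small}
For $p=3$ the group $C_3^2$ is not a conditional Oort group. For $p=2$ neither $\mathrm{SL}_2(3)$ nor any generalized quaternion group of order $2^{n+1}\ge8$ is one.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:moduli} with $\bar G=G$, and write $d$ for the last $d_i$. In each case the $b_T$ are computed from (\ref{eq:bT}) and (\ref{eq:iota}), the genus is at least $2$, and the KGB obstruction vanishes by Theorem \ref{thm:compare}.

For $C_3^2$ take the constant weight $5$. Each of the four $b_T$ equals $2$, and $d=8=r$.

For $\mathrm{SL}_2(3)$ take the weight $(1,3)$ on $Q_8\supset C_2$. Then $\iota$ is $2$ on elements of order $4$ and $10$ on the involution. So $b_T=1$ for $\#T=4,6$ and $b_T=0$ for $\#T=2,3$. Thus $d=2=r$.

For the quaternion group let $\tau$ have order $2^n$. Give the elements outside $\langle\tau^2\rangle$ weight $1$, and the generators of $\langle\tau^{2^j}\rangle$ weight $2^{j+1}-1$ for $1\le j<n$. This is admissible, and $d=2+\sum_j2^j=2^n$. One finds $b_T=1$ for the three classes of maximal cyclic subgroups, $b_T=2^j$ for $T=\langle\tau^{2^j}\rangle$ with $1\le j\le n-2$, and $b_T=2^{n-1}-1$ for the center. So $r=2^n=d$.
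\end{proof}

For the last two groups we use a different argument. It amounts to inspecting the first vertex of the Hurwitz tree of \cite{BrW}.

\begin{prop}
\label{prop:frob}
Let $q$ be $8$ or $9$, and let $p$ divide $q$. Then $G=\F_q\rtimes\F_q^*$ is not a conditional Oort group.
\end{prop}

\begin{proof}
The constant weight $11$ is admissible for a suitable $\theta$, so there is an action with $\iota=12$ on $P-\{1\}$. A subgroup $T$ of order $p$ is maximal cyclic, and $h=[\N_G(T):T]$ is $4$ for $q=8$ and $6$ for $q=9$. So $b_T=12/h$. Also $b_C=1$, and the remaining constants are $0$. Thus the KGB obstruction vanishes.

Suppose the action lifts to $R[[Z]]$. By averaging we may assume $c(Z)=\vartheta(c)Z$ for a faithful character $\vartheta$ of $C$. For $1\ne g\in P$ the series $g(Z)-Z$ has $12$ zeros in the open unit disc. In characteristic $0$ the stabilizer of a point acts faithfully on its tangent space. So these zeros are simple, each has stabilizer $T=\langle g\rangle$, and $\N_G(T)/T$ permutes them freely. Enlarging $R$, let $\varpi\in R$ be a zero of largest absolute value, and let $e<12$ be the number of zeros with $|Z|<|\varpi|$. Both $|\varpi|$ and $e$ are independent of $g$, since $C$ is transitive on $P-\{1\}$.

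Put $Z=\varpi U$. By Weierstrass preparation, $g(U)=U+\varpi^{11}H_g(U)$, where $H_g$ reduces to a polynomial $\bar H_g$ of degree $12$ vanishing to order $e$ at $0$. In particular $G$ preserves the disc $|Z|<|\varpi|$, so $h$ divides $e$. The map $g\mapsto\bar H_g$ is additive, and $c\in C$ multiplies the coefficient of $U^i$ by $\vartheta(c)^{i-1}$. Hence $\vartheta^{11}$ and $\vartheta^{e-1}$ both reduce to characters occurring in $P\otimes k$. So $e-1\equiv11p^j$ mod $q-1$ for some $j$. For $q=8$ this asks that one of $-1,3,7$ be congruent to $1$, $2$ or $4$ mod $7$. For $q=9$ it asks that one of $-1,5$ be congruent to $1$ or $3$ mod $8$. Neither holds.
\end{proof}

\case{Completion of the proof of Theorem \ref{thm:list}.}
Suppose $P$ is not cyclic. By Theorem \ref{thm:obstruct} the lemmas of \S\ref{s:obstruct} apply, so $p\le3$. If $p=3$, then $P=C_3^2$ and $C\subset\mathrm{GL}_2(3)$ has order $1$, $2$, $4$ or $8$. Propositions \ref{prop:small} and \ref{prop:frob} exclude the orders $1$ and $8$, which leaves item (4). If $p=2$, the same propositions reduce the lists of Lemmas \ref{lem:twogroup} and \ref{lem:twomixed} to items (2) and (3). \qed

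\section{Reducing the proof of Theorem \ref{thm:lift} to particular types.}
\label{s:reduce}

Let $p=2$, and let $G$ be $C_4\times C_2$ or $A_4\times C_2$. In Theorem \ref{thm:lift}, (a) implies (b), and (b) implies (c) by (\ref{eq:bT}) for the subgroup $P$. We assume (c) and prove (a). The method of first deforming in characteristic $p$ is due to Pop \cite{Pop}, and was also used in \cite{ObA4} and \cite{We}.

Write $k((z))^P=k((t))$, with $C$ acting linearly on $t$, and put $s=1/t$. The Katz-Gabber curve $Y$ is the cover of the $t$-line given by
\begin{equation}
\label{eq:Y}
y_1^2+y_1=f_1,\qquad y_2^2+y_2=f_2+\delta f_1y_1,\qquad y_3^2+y_3=f_3,
\end{equation}
where the $f_j\in k[s]$ have only odd exponents. Here $\delta=1$ if $P=C_4\times C_2$, in which case $(f_1,f_2)$ is a Witt vector, and $\delta=0$ if $P=C_2^3$. Let $\chi_j$ be the character of $P$ defined by the $j$-th equation, so that $\chi_2^2=\chi_1$ if $\delta=1$. We say that the action has \emph{type} $n=(n_1,n_2,n_3)$ if each product $\prod_{j\in I}\chi_j$ has conductor $\max_{j\in I}n_j$.

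For $C_4\times C_2$ we obtain a type by choosing $\chi_2$ and $\chi_3$ with least conductor. Then $n_1$ and $n_3$ are even, and either $n_2=2n_1-1$, or $n_2$ is even and at least $2n_1$. The least value of $\iota$ on an involution which is not a square is $n_3$ if $n_3\le n_1$, and is $2\min(n_2,n_3)-n_1$ otherwise. By (c) this value is divisible by $4$.

For $A_4\times C_2$ let $\omega$ be a primitive cube root of unity. We take $f_3\in k[s^3]$, take $f_1$ with exponents prime to $3$, and put $f_2(s)=f_1(\omega s)$. Then $n_1=n_2\equiv0$ or $2$ mod $6$, and $n_3\equiv4$ mod $6$. By (c), $\min(n_1,n_3)$ is divisible by $4$.

The next lemma is standard; compare \cite[I.3.4]{GM} and \cite{Pop}.

\begin{lemma}
\label{lem:standard}
\hfill
\begin{enumerate}
\item[a.] Let $R$ be a complete discrete valuation ring with residue field $k$. Let $\mathcal Y$ be the normalization of $\PP^1_R$ in a $P$-extension whose residue extension at the Gauss valuation is (\ref{eq:Y}). Suppose that for each character of $P$ the sum of the conductors on the geometric generic fibre is at most the conductor on $Y$. Then equality holds, and after a finite extension of $R$ the curve $\mathcal Y$ is smooth with special fibre $Y$.
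\item[b.] Let $G$ act on a smooth projective curve of genus $\ge2$ over $k[[\varpi]]$, faithfully on the fibres. If the geometric generic fibre lifts to characteristic $0$ with its action, so does the special fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend $R$ so that the generic fibre is smooth. The special fibre is integral with normalization $Y$. Its arithmetic genus is the genus of the generic fibre, which is at most that of $Y$ by the conductor-discriminant formula. So the special fibre is $Y$, and the conductors agree.

For (b), the moduli stack of curves of this genus with faithful $G$-action has finite type over $W(k)$. The closure of its generic fibre contains the point given by the generic fibre of our family, hence also the point given by the special fibre. This closure is flat over $W(k)$, so its $k$-points lift over finite extensions of $W(k)$.
\end{proof}

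\begin{prop}
\label{prop:types}
To prove Theorem \ref{thm:lift}, it suffices to lift the actions of the following types over every algebraically closed field of characteristic $2$:
\begin{enumerate}
\item[i.] for $C_4\times C_2$, the types $(2,3,4)$, $(4,7,4)$, $(4,8,4)$, $(4,7,6)$, $(4,8,6)$, $(4,8,8)$;
\item[ii.] for $A_4\times C_2$, the types $(6,6,4)$, $(8,8,4)$, $(8,8,10)$;
\item[iii.] for $C_2^3$, the type $(4,4,4)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first write $n=\sum_{l\ge0}n^{(l)}$, where each term is a listed type or has a zero entry, and where $n_i\le n_j$ implies $n_i^{(l)}\le n_j^{(l)}$.

Consider $C_4\times C_2$ with $n_2$ even. If $n_3\le n_1$, use $n_3/4$ copies of $(4,8,4)$. Otherwise $4\mid n_1$, and we use $n_1/4$ terms $(4,8,c)$ with $c\in\{4,6,8\}$ and $\sum c=\min(n_3,2n_1)$. In each case what is left over is the last term. If $n_2$ is odd and $n_3<n_2$, decompose $(n_1,n_2+1,n_3)$ in this way, and replace one $(4,8,c)$ with $c\le6$ by $n^{(0)}=(4,7,c)$. If $n_2$ is odd and $n_3>n_2$, then $n_1\equiv2$ mod $4$. We then use $n^{(0)}=(2,3,4)$, then $(n_1-2)/4$ copies of $(4,8,8)$, and $(0,0,n_3-2n_1)$.

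For $A_4\times C_2$, remove copies of $(4,4,4)$, and then copies of $(2,2,0)$ if $n_3<n_1$ or of $(0,0,2)$ if $n_1<n_3$, always three at a time. By the congruences above we can leave $n^{(0)}=(6,6,4)$, $(8,8,4)$, $(0,0,4)$ or $(8,8,10)$.

Choose distinct $\tau_l\in\varpi k[[\varpi]]$ with $\tau_0=0$. For $A_4\times C_2$, assign each set of three equal terms to an orbit of $t\mapsto\omega t$. In (\ref{eq:Y}) replace $f_j$ by
$$t^{n_j}f_j\Big/\prod_l(t-\tau_l)^{n_j^{(l)}}.$$
This defines a $G$-cover over $k((\varpi))$. The new function has a pole of order at most $n_j^{(l)}$ at $\tau_l$, of order less than $n_j^{(0)}$ at $0$, and no other poles. Leading terms of even order can be removed in the usual way. If $\delta=1$, then $n_2^{(l)}\ge2n_1^{(l)}$ for $l>0$ and $n_2^{(0)}\ge2n_1^{(0)}-1$. Artin-Schreier-Witt theory therefore shows that $\chi_j$ has conductor at most $n_j^{(l)}$ at $\tau_l$.

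Since $\sum_l\max_{j\in I}n_j^{(l)}=\max_{j\in I}n_j$, Lemma \ref{lem:standard}(a) gives a smooth deformation of $Y$ whose generic fibre has type exactly $n^{(l)}$ at $\tau_l$. Where $n^{(l)}$ has a zero entry the inertia group is cyclic or $C_2^2$, and the local action lifts by \cite{GM} and \cite{Pa1}. The local-global principle and Lemma \ref{lem:standard}(b) finish the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lift}.}
\label{s:lifts}

Let $R$ be a finite extension of $W(k)$, enlarged whenever necessary, with maximal ideal $\mm$ and valuation $v(2)=1$. We use the same letters for elements of $k$ and chosen lifts of them. For $\Lambda\in R[s]$ write $\Lambda\sim f$ if
$$\Lambda\equiv Q^2+4f\mod4\mm[s]\qquad\text{for some }Q\in1+\mm[s].$$
On substituting $\sqrt\Lambda=Q(1+2y)$, one sees that $\sqrt\Lambda$ then reduces to $y^2+y=f$. Let $\beta(\Lambda)$ be the branch locus of $\sqrt\Lambda$. It consists of the roots of odd multiplicity, together with $t=0$ if $\deg\Lambda$ is odd.

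We will use the following fact, which plays a similar role in \cite{KR} and \cite{Ha}.

\begin{lemma}
\label{lem:isolated}
Consider $n$ equations in $n$ unknowns over $R$, given by functions regular at a point of $k^n$. If this point is an isolated solution modulo $\mm$, it lifts to a solution over a finite extension of $R$.
\end{lemma}

\begin{proof}
The completed local ring of the solution scheme is finite over $R$, and it has dimension at least $1$ by Krull's theorem.
\end{proof}

Conditions of the form $\Lambda\sim f$ enter such systems as follows. Fix $\pi\in\mm$ and put $S=\pi s$. Suppose $\Lambda=Q^2+\kappa\Lambda'$, where $\kappa\in R$, and where $Q-1$ and $\Lambda'$ are polynomials in $S$ without constant term whose coefficients are regular functions of the unknowns. Let $u\ge1$ be odd with $v(\kappa\pi^u)\le2<v(\kappa\pi^{u+2})$. Let $f$ have odd exponents and degree at most $u$. For large $\ell$ introduce $L=l_1S+\dots+l_\ell S^\ell$, with new unknowns $l_i$. Then
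$$\kappa^{-1}\big(\Lambda-(Q+\sqrt\kappa L)^2-4f\big)=\Lambda'-L^2-2\kappa^{-1/2}QL-4\kappa^{-1}f$$
is an integral polynomial in $S$. If its even coefficients and its coefficients of $S,S^3,\dots,S^u$ vanish, then $\Lambda\sim f$. The even coefficients give $\ell$ equations which, modulo $\mm$, merely determine the $l_i$. So for the purposes of Lemma \ref{lem:isolated}, the condition $\Lambda\sim f$ counts as $(u+1)/2$ equations with reduction
\begin{equation}
\label{eq:odd}
(\text{odd part of }\Lambda')\equiv4\kappa^{-1}f\mod(\mm,S^{u+1}).
\end{equation}

\subsection*{The group $C_4\times C_2$}
Write $f_1=c_1s+c_3s^3$, $f_2=\sum g_js^j$ and $f_3=\sum h_js^j$, and let $\ii^2=-1$. Given $A\in1+s\mm[s]$, and $B\in sR[s]$ reducing to $f_1$, put
$$F=A^2+4B,\qquad J=A(A^2+2\ii B).$$
If $\sqrt F=A(1+2y)$, then $y^2+y=B/A^2$ and
$$J\sqrt F=A^4\big((1+(1+\ii)y)^2+4\ii yB/A^2\big).$$
So if $HJ\sim f_2$, and if $\Psi\sim f_3$ up to a square factor, the extension generated by $\sqrt[4]{FH^2}$ and $\sqrt\Psi$ reduces to (\ref{eq:Y}). By Lemma \ref{lem:standard}(a) it is a lift as soon as the five sets
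$$\beta(F),\quad\beta(\Psi),\quad\beta(F\Psi),\quad\beta(F)\cup\beta(H),\quad\beta(F)\cup\beta(H\Psi)$$
have at most $n_1$, $n_3$, $\max(n_1,n_3)$, $n_2$, $\max(n_2,n_3)$ elements respectively. In each case below these bounds follow from the degrees and the common factors built into $F$, $H$ and $\Psi$.

\case{Type $(2,3,4)$.}
Take $A=1$, $B=c_1s$ and $H=1+\eta s$, with $\eta=2\ii c_1+4g_1$. Then $HJ=J^2+4g_1sJ$. Choose $a\in\mm$ with $\eta a^2=4h_3$, and put
$$\Psi=H(H+2as+a^2s^2+4h_1s)=(H+as)^2+4h_3s^3+4h_1sH.$$

\case{Types with $n_1=n_3=4$.}
Here $c_3$, $h_3$ and $c_3+h_3$ are units. Let $\pi^3=2$ if $n_2=7$, and $\pi^4=2$ if $n_2=8$. Let $M$ be an unknown unit, and put $a=M\sqrt{c_3+h_3}$, $b=M\sqrt{h_3}$ and $o=4(\pi M)^{-2}$. Define
$$F_0=1+(4h_1-o)s,\quad F_1=(1+aS)^2+(4c_1-o)s,\quad F_2=(1+bS)^2+os.$$
Take $F=F_1F_2$, $\Psi=F_0F_2$ and $A=(1+aS)(1+bS)$. Since $v(o)>1$, multiplying out shows that $\Psi\sim f_3$, and that $F=A^2+4B$ with $B$ a cubic reducing to $f_1$. Note that $1+a'S$ divides $F_1$ if $(a'-a)^2=(4c_1-o)a'/\pi$, and similarly for $F_2$.

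For type $(4,7,4)$ take $H=(1+a'S)E$, with $1+a'S$ dividing $F_1$ and $E=1+e_1S+e_2S^2$. There are four unknowns $M,a',e_1,e_2$, and four equations. The divisibility reduces to $a'=a$. The condition $HJ\sim f_2$ has $\kappa=1$ and $u=5$, and by (\ref{eq:odd}) it reduces to the vanishing of the coefficients of $S,S^3,S^5$ in $(1+bS)E\cdot(A^2+c_3S^3)$. This says that
$$(1+bS)E=1+(a+b)^2S^2+c_3S^3.$$
Such an $E$ exists exactly when $a^2b=c_3$. So there are three solutions, and Lemma \ref{lem:isolated} applies.

For type $(4,8,4)$ take
$$H=(1+a'S)(1+b'S)\big((1+qS)^2+\pi(e_1S+e_3S^3)\big),$$
with $a'=a+\pi^2a''$ and $b'=b+\pi^2b''$. We require the linear factors to divide $F_1$ and $F_2$. After division by $\pi^4$, these two equations reduce to $a''=b''=0$. The condition $HJ\sim f_2$ has $Q=A^2(1+qS)$, $\kappa=\pi$ and $u=7$. After removing a factor $A^2$, it reduces to
$$(e_1S+e_3S^3)A^2+c_3S^3(1+qS)^2=g_7S^7.$$
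Thus $e_1=0$, $e_3=c_3$, $q=a+b$ and $c_3a^2b^2=g_7$. Since $g_7\ne0$, these six equations in six unknowns have an isolated solution.

\case{Types with $n_1=4<n_3$.}
Let $\pi$ be as before. Take $B=f_1$ and $A=1+\pi aS$, with $a$ unknown. We require that $1+xs$ divide $F$, that is,
\begin{equation}
\label{eq:root}
x(x-\pi^2a)^2=4c_1x^2+4c_3.
\end{equation}
Let $E=1+e_1S+e_2S^2$. When $n_3=6$, put $\kappa_0=4\pi^{-5}$, $x=\pi\kappa_0X$ and
$$\Psi=(1+xs)\,E\,\big(E+\kappa_0(w_1S+w_2S^2)\big).$$
The condition $\Psi\sim f_3$ has $Q=E$, $\kappa=\kappa_0$ and $u=5$. It reduces to
\begin{equation}
\label{eq:psi}
w_1=X,\qquad e_1w_2=X(e_1^2+e_2),\qquad Xe_2^2=h_5.
\end{equation}

For type $(4,7,6)$ take $H=(1+e_0S)E$. Since $J$ reduces to $1+c_3S^3$, the condition $HJ\sim f_2$ reduces to $H=1+c_3S^3$. So $e_0^3=c_3$, $e_1=e_0$ and $e_2=e_0^2$, all non-zero. Then (\ref{eq:psi}) determines $X\ne0$, $w_1$ and $w_2$. Finally (\ref{eq:root}), divided by $4$, reduces to $X(X+a)^2=c_3$ and determines $a$. So these seven equations in seven unknowns have an isolated solution.

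If $n_2=8$, then $(J-1)/\pi$ reduces to $aS+c_3S^3$. For type $(4,8,6)$ take $H=E\,(E+\pi(z_1S+z_2S^2))$. With $Q=E$, $\kappa=\pi$ and $u=7$, the condition $HJ\sim f_2$ reduces to
\begin{equation}
\label{eq:top}
c_3e_2^2=g_7,\qquad c_3e_1^2=ae_2^2,
\end{equation}
together with $z_1=a$ and $e_1z_2=c_3+a(e_1^2+e_2)$. Equation (\ref{eq:root}), divided by $4$, reduces to $Xa^2=c_3$. With (\ref{eq:psi}), these equations give non-zero values of $e_2$, $X$, $a$, $e_1$ in turn, and then determine $z_1,z_2,w_1,w_2$. So we have an isolated solution of eight equations in eight unknowns.

For type $(4,8,8)$ the elements $g_7$, $h_7$ and $g_7+h_7$ are units. Put $x=\pi^2X$ and $H=E^2+\pi(z_1S+z_3S^3)$. Define $E'$ and $H'$ in the same way with four further unknowns. We impose (\ref{eq:root}), the conditions
$$HJ\sim f_2,\qquad(1+xs)H'J\sim f_2+f_3,$$
and the vanishing of the resultant of $H$ and $H'$. We then take $\Psi=(1+xs)HH'$, so that $\Psi J^2\sim f_3$. This makes ten equations in ten unknowns.

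Equation (\ref{eq:root}), divided by $\pi^6$, reduces to $X(X+a)^2=0$. We look for solutions with $X\ne0$, so $X=a$. The first condition gives (\ref{eq:top}) and determines $z_1,z_3$. The second gives the same equations with $a+X=0$ in place of $a$ and $g_7+h_7$ in place of $g_7$. Thus $e_1'=0$, and $e_2,e_2'$ are distinct and non-zero. The resultant equation says that $E$ vanishes at the root of $E'=1+e_2'S^2$. This determines $e_1\ne0$, and hence $a\ne0$. So there is exactly one such solution.

\subsection*{The group $A_4\times C_2$}
Write $f_1=c_1s+c_5s^5+c_7s^7$ and $f_3=h_3s^3+h_9s^9$. For $F\in R[s]$ put $F^*=F(\omega s)F(\omega^2s)$. The product of the three conjugates of $F^*$ under $s\mapsto\omega s$ is a square. By Lemma \ref{lem:standard}(a) it suffices to find $F$ of degree $n_1/2$ and $\Psi\in R[s^3]$ of degree $n_3-1$ which have $\min(n_1,n_3)/4$ common roots with distinct cubes, and which satisfy $F^*\sim f_1$ and $\Psi\sim f_3$. We use two forms of $F$:
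\begin{align}
F&=(1+as+bs^2)^2+4c_1s+os^3,&&v(o)>1,\ \ a,b\in\mm;\label{eq:F1}\\
F&=1+os^3+(4c_1-2a)s-(2b+a^2)s^2-b^2s^4,&&o\in\mm,\ \ v(a),v(b)\ge\tfrac23.\label{eq:F2}
\end{align}
In both cases, multiplying out gives
$$F^*\equiv Q^2+4c_1s+oa^2s^5+ob^2s^7\mod4\mm[s].$$
Here $Q=(1+as+bs^2)^*$ for (\ref{eq:F1}), and $Q=1+as+bs^2+os^3$ for (\ref{eq:F2}).

\case{Types $(6,6,4)$ and $(8,8,4)$.}
Take $\Psi=1-x^3s^3$ with $x^3=4h_3$, so that $v(x)=\frac23$. We need $F(1/x)=0$. For $(6,6,4)$ use (\ref{eq:F1}) with $b=0$ and $o=4c_5/a^2$. The condition is
$$xa^4+2x^2a^3+x^2(x+4c_1)a^2+4c_5=0.$$
Its roots have $v(a)=\frac13$, so $v(o)=\frac43$. For $(8,8,4)$ use (\ref{eq:F2}) with $a=\gamma b$ and $o=4c_7/b^2$, where $\gamma^2=c_5/c_7$. The condition is
$$(1+\gamma^2x^2)b^4+2x^2(1+\gamma x)b^3-x^3(x+4c_1)b^2-4c_7x=0.$$
Its roots have $v(b)=\frac23$, so $v(o)=\frac23$.

\case{Type $(8,8,10)$.}
Let $\pi^5=2$. Use (\ref{eq:F1}) with $b=\pi^2M$, $a=\gamma b$ and $o=4c_7/b^2$, and put $\tilde F(t)=t^4F(1/t)$. Let $x_1=\pi X$ and $x_2=\pi X+\pi^2D$, where $M,X,D$ are unknown units. Put
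$$\Psi=(1-x_1^3s^3)(1-x_2^3s^3)\big(1-4h_9(x_1x_2)^{-3}s^3\big)=1-e_1s^3+e_2s^6-4h_9s^9.$$
It suffices to solve
$$\tilde F(x_1)=0,\qquad\frac{\tilde F(x_2)-\tilde F(x_1)}{x_2-x_1}=0,\qquad(e_1+4h_3)^2=4e_2,$$
since the last equation gives $\Psi\sim f_3$. After division by $\pi^4$, $\pi^6$ and $\pi^8$, these reduce to
$$M^2=X^4,\qquad D^3+\gamma^2M^2D+c_7M^{-2}=0,\qquad(X^2D+h_9X^{-6})^2=0.$$
Eliminating $M$ and $D$ leaves $(\gamma^2h_9+c_7)X^{20}=h_9^3$. So Lemma \ref{lem:isolated} applies if $c_5h_9\ne c_7^2$ in $k$. The remaining case follows from Lemma \ref{lem:standard} on replacing $c_5$ by $c_5+\varpi$.

\subsection*{The group $C_2^3$}
Type $(4,4,4)$ is covered by \cite{Pa2}; see also \cite{Ya}. We include a short proof. Write $f_j=\alpha_js^3+\beta_js$, where the $\alpha_j$ are independent over $\F_2$. Take powers of vectors in $k^3$ coordinatewise, and let $x=\xi\,(\alpha^{1/2}\times\alpha)$. Then $x\times x^2=\xi^3\det(\alpha^{1/2},\alpha,\alpha^2)\,\alpha$. The Moore determinant is non-zero, so we can choose $\xi$ with $x\times x^2=\alpha$. Let $\pi^3=4$ and
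$$\Lambda_1=(1+x_2S)(1+x_3S)(1+w_1S)=1+e_1s+e_2s^2+e_3s^3.$$
The equation $(e_1-4\beta_1)^2=4e_2$, divided by $\pi^2$, is monic in $w_1$ and has a root $w_1\equiv x_2+x_3$. Then $\Lambda_1\sim f_1$, since $x_2x_3(x_2+x_3)=\alpha_1$. Define $\Lambda_2$ and $\Lambda_3$ cyclically. The square root of each product of the $\Lambda_j$ has at most four branch points, so Lemma \ref{lem:standard}(a) applies.

By Proposition \ref{prop:types}, this completes the proof of Theorem \ref{thm:lift}. \qed

\section{Appendix: Extensions with a given filtration and many moduli.}
\label{s:app}

Here we prove Proposition \ref{prop:construct}. For an algebraically closed field $F\supset k$, let $\Gamma=\Gamma_F$ and $\Delta=\Delta_F$ be the absolute Galois groups of $F((x))$ and $K=F((t))$, where $t^m=x$. Identify $\Gamma/\Delta$ with $C$ by $c(t)=\theta(c)t$. Let $\Delta^v$ be the upper ramification groups of $\Delta$.

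Let $\mathcal R=\mathcal R_0\supset\mathcal R_1\supset\dots\supset\mathcal R_{n+1}=0$ be a finite $\F_p$-algebra with a filtration such that $\mathcal R_i\mathcal R_j\subset\mathcal R_{i+j}$. Call a continuous homomorphism $\rho:\Delta\to1+\mathcal R_1$ \emph{bounded} if $\rho(\Delta^v)\subset1+\mathcal R_{\lceil v\rceil}$ for all $v>0$. Let $\mathrm{Fr}$ be the Frobenius on the second factor of $\mathcal R\otimes K^{\rm sep}$. The idea of bounding ramification by moving the uniformizer, used in the next proof, goes back to Fontaine and Abrashkin.

\begin{lemma}
\label{lem:bounded}
A homomorphism $\rho$ is bounded if and only if $\rho(\gamma)=X^{-1}\gamma(X)$ for some $X\in1+\mathcal R_1\otimes K^{\rm sep}$ satisfying
$$\mathrm{Fr}(X)=AX,\qquad A\in1+\sum_{j\ge1}\mathcal R_j\otimes Ft^{-j}.$$
Hence bounded homomorphisms lift to bounded homomorphisms along surjections of algebras which map each step of the filtration onto the corresponding step.
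\end{lemma}

\begin{proof}
Suppose $\rho$ has this form. Passing to the quotients $\mathcal R/\mathcal R_{j+1}$, we need only show that the field $L=F((z))$ cut out by $\rho$ has last upper jump $v\le n$. Suppose $v>n$, and let $g\ne1$ lie in the last ramification group. For $\xi\in F$ let $\sigma_\xi$ be the $F$-automorphism $z\mapsto z+\xi(g(z)-z)$ of $L$. Normalize the valuation $\nu$ by $\nu(t)=1$. By Weierstrass preparation and \cite[IV, \S3, Lemma 3]{Se},
$$\nu(\sigma_\xi t-t)=\sum_{h\in\mathrm{Gal}(L/K)}\nu(\sigma_\xi z-hz)\ge\frac1{[L:K]}\sum_h\min(\iota(h),\iota(g))=v+1.$$

The ring $\mathcal O=\sum_j\mathcal R_j\otimes t^{-j}F[[z]]$ contains $A^{\pm1}$. Solving $\mathrm{Fr}(X)=AX$ one filtration step at a time shows that it also contains $X^{\pm1}$. Let $\mathfrak a\subset F[[z]]$ be the ideal where $\nu\ge v$. Then $\sigma_\xi A-A\in\mathfrak a\mathcal O$, and $\mathfrak a\mathcal O\subset\mathcal R\otimes zF[[z]]$ because $v>n$. So $U_\xi=X^{-1}\sigma_\xi(X)$ satisfies $\mathrm{Fr}(U_\xi)=BU_\xi$, with
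$$B=X^{-1}A^{-1}\sigma_\xi(A)X\equiv1\mod z.$$
Therefore $U_\xi$ is integral, and its constant term lies in the finite set $\mathcal R$. That term is a polynomial in $\xi$, so it is constant. Thus $\rho(g)=U_1=U_0=1$, a contradiction.

For the converse use induction on $n$. Take a pair $(A,X)$ for $\rho$ modulo $\mathcal R_n$ and lift it to $\mathcal R$. By the first part, the resulting homomorphism differs from $\rho$ by a homomorphism $\Delta\to\mathcal R_n$ which kills $\Delta^v$ for $v>n$. By Artin-Schreier theory the latter is $\gamma\mapsto\gamma y-y$, where $\mathrm{Fr}(y)-y=f\in\sum_{1\le j\le n}\mathcal R_n\otimes Ft^{-j}$. The pair $(A+f,X+y)$ then gives $\rho$. The last assertion follows by lifting $A$ and then $X$.
\end{proof}

\case{Proof of Proposition \ref{prop:construct}.}
We construct algebraically closed fields $k=F_0\subset F_1\subset\cdots$ with $\mathrm{trdeg}_kF_i=d_i$, and compatible homomorphisms $\rho_i:\Gamma_{F_i}\to G/P(u_{i+1})$, starting from $\rho_0:\Gamma_k\to C$. They will have two properties. First, $\rho_i(\Delta^v)$ is the image of $P(v)$ for all $v>0$. Second, an algebraically closed field over which $\rho_i$ is defined, lying between $k$ and a given extension of $F_i$, contains $F_i$. We then take $\Omega=F_n$.

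Suppose $\rho_{i-1}$ is given, and work over $F=F_{i-1}$. Put $u=u_i$, $M=M_i$ and $Q=P/P(u_{i+1})$. Since $m$ is prime to $p$, Artin-Schreier theory gives
\begin{equation}
\label{eq:H1}
H^1(\Gamma,M)=\mathrm{Hom}(\Delta,M)^C=\bigoplus_{j\ge1,\ p\nmid j}(M\otimes Ft^{-j})^C.
\end{equation}

We claim that $\rho_{i-1}$ has a lift $\rho':\Gamma\to G/P(u_{i+1})$ which kills $\Delta^u$. For $i=1$ use the subgroup $C$. For $i>1$, let $w'=\min(w,u-1)$ on $Q-\{1\}$. Since $w$ is strict and integral, $w'$ still satisfies (\ref{eq:weight}). Let $I_j\subset\F_p[Q]$ be spanned by the products $\prod(g_l-1)$ with $\sum w'(g_l)\ge j$. A theorem of Lazard \cite[III.1.7]{Pas} says that $Q\cap(1+I_j)=\{g:w'(g)\ge j\}$. In particular $Q\cap(1+I_u)=1$.

Let $I_Q$ and $I_M$ be the augmentation ideals, and give $\mathcal R=\F_p[Q]/I_QI_M$ the induced filtration. As $I_QI_M\subset I_u$, the group $Q$ embeds in $\mathcal R^*$ and meets $1+\mathcal R_u$ trivially. The kernel of $\mathcal R\to\F_p[Q/M]$ is $\{g-1:g\in M\}$, so $Q$ is the full preimage of $Q/M$. By Lemma \ref{lem:bounded}, $\rho_{i-1}|_\Delta$ therefore has a lift $\rho'':\Delta\to Q$ killing $\Delta^u$.

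Since $\Gamma$ has $p$-cohomological dimension at most $1$, $\rho_{i-1}$ also has some lift $\rho'$ to $\Gamma$. Write $\rho'|_\Delta=\rho''\chi$ with $\chi\in\mathrm{Hom}(\Delta,M)$. On $\Delta^u$ the map $\chi$ agrees with $\rho'$, so it is $\Gamma$-equivariant there. Hence the average $\chi_0$ of $\chi$ under $C$ has the same restriction to $\Delta^u$. Twisting $\rho'$ by a cocycle with class $-\chi_0$ in (\ref{eq:H1}) proves the claim.

Now let $f$ be the generic element of the part of (\ref{eq:H1}) with $j\le u$. Its coordinates are $d_i-d_{i-1}$ indeterminates. Let $F_i$ be the algebraic closure of the field they generate over $F_{i-1}$, and let $\rho_i$ be the twist of $\rho'$ by a cocycle with class $f$. By admissibility, the Frobenius conjugates of the $\theta^u$-eigenspace span $M\otimes k$. So every non-zero linear form on $M$ sends $f$ to a polynomial of degree exactly $u$ in $t^{-1}$. Thus $\rho_i(\Delta^u)=M$, and $\rho_i(\Delta^v)=1$ for $v>u$. With the inductive hypothesis this gives the first property.

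Finally, suppose $\rho_i$ is defined over $F'$. Then so is $\rho_{i-1}$, and hence $F'\supset F_{i-1}$. So $\rho'$, and with it the class $f$, is defined over $F'$. By (\ref{eq:H1}) the coordinates of $f$ lie in $F'$, and so $F'\supset F_i$. \qed

\end{document}
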